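\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\Span}{span}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\calP}{\mathcal P}

\title{Pin's Conjecture for One-Cluster Automata\\
via Positive Cayley--Hamilton Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish Pin's 1978 conjecture on short words of prescribed rank for
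all one-cluster automata, synchronizing or not. Suppose that an automaton
with $n$ states has a letter with a single cycle, of length $m$, which
every state enters within $\ell$ steps. If some word has rank at most $k$,
then so does a word of length at most $(n-k)^2$. For $k<m$ we obtain the
finer bound
\[
  (m-k)(n-k)+(m-k+1)\ell .
\]
In particular, the rank conjecture holds in this class. Kari's
counterexample shows that the result does not extend to a letter with two
cycles. We also prove that, for $n\ge5$ and up to redundant letters, the
\v{C}ern\'y automaton is the only one-cluster automaton with reset
threshold $(n-1)^2$. Strongly connected binary examples show that the order
$(n-k)^2$ is correct whenever $n\ge3k$. The upper bound combines a
perturbed Cayley--Hamilton identity with a periodicity argument in the
cyclic group.
\end{abstract}

\section{Introduction}

In a complete deterministic finite automaton with state set $Q$, the
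\emph{rank} of a word $w$ is the size of the image $Q\cdot w$. The rank of
the automaton is the least rank of a word. Write $n=|Q|$. Automata of rank
one are called \emph{synchronizing}. The \v{C}ern\'y conjecture predicts
that they have a word of rank one and length at most $(n-1)^2$, the value
attained in~\cite{Cerny}. In 1978, Pin~\cite{Pin} conjectured more
generally that if some word has rank at most $k$, then so does a word of
length at most $(n-k)^2$. Kari~\cite{Kari01} refuted this with a six-state
automaton in which rank two requires $17$ letters. The case where $k$ is
the rank of the automaton remains open and is known as the \emph{rank
conjecture}; see~\cite{KRV}.

An automaton is \emph{one-cluster} if some letter has exactly one cycle,
and \emph{circular} if this cycle contains every state. Pin's paper was
devoted to circular automata. He proved his conjecture for them when
$k\ge(n-1)/2$, and for prime $n$ when either $k=1$ or some letter has rank
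$n-1$. The case $k=1$ was later settled by Dubuc for circular
automata~\cite{Dubuc}, by Steinberg for one-cluster automata with a cycle
of prime length~\cite{Steinberg}, and by Zhu for all one-cluster
automata~\cite{Zhu}. In higher rank, Kari, Ryzhikov, and Varonka proved the
rank conjecture for Eulerian automata and obtained a weaker quadratic
estimate for circular ones~\cite{KRV}. As far as we know, both Pin's
conjecture and the rank conjecture have remained open for circular
automata.

We prove both conjectures for every one-cluster automaton. One letter of
Kari's automaton consists of two cycles of length three, so the number of
cycles in the hypothesis cannot be increased in Pin's conjecture.

We also determine when equality holds for $k=1$. Computations of
Trahtman~\cite{Trahtman} and of Don, Zantema, and de Bondt~\cite{DZB}
support the conjecture that only the \v{C}ern\'y automata attain $(n-1)^2$,
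apart from a few automata with at most six states. We confirm this for
one-cluster automata over arbitrary alphabets.

The usual extension method enlarges a preimage one state at a time. In a
circular automaton each step costs up to $n$ letters, which leads to
$n(n-k)$ rather than $(n-k)^2$. We first perform $k$ mergers at the prices
$1,3,\dots,2k-1$ that underlie Pin's result for large $k$, and then enlarge
the $k$ largest fibers together. For a synchronizing automaton this gives
$k^2+(n-2k)n=(n-k)^2$.

The main difficulty arises in rank $r>1$, where a preimage may stop growing
before it fills the cycle. We then divide the cycle into $r$ largest
collapsible sets, called blocks, and treat them in turn. The first merger
in a new block may require a long rotation. We control it by a parameter
$\omega$ with two properties. Every extension can be shortened by $\omega$
letters. On the other hand, unless all blocks have a common period, the
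rotation is shorter than $r+(b-2)\omega$, where $b$ is the size of a block.
The $b-2$ extensions that follow therefore repay the excess.

Our extension bound refines the theorems of Dubuc and Zhu. Its proof keeps
their induction on the number of letters different from the cyclic letter,
and their use of a vanishing sum with positive coefficients. We obtain that
sum from the Cayley--Hamilton theorem, which is what allows the saving of
$\omega$.

Section~\ref{sec:main} gives the notation, the statements, and a running
example. Section~\ref{sec:CH} proves the extension bound.
Sections~\ref{sec:blocks} and~\ref{sec:gaps} study blocks and their gaps,
and Section~\ref{sec:accounting} assembles the word of rank at most $k$.
Section~\ref{sec:extremal} treats equality, and Section~\ref{sec:sharp}
gives the lower bounds. Apart from standard linear algebra, the only result
used without proof is a theorem from~\cite{DZB}, which enters in
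Section~\ref{sec:extremal} alone.

\section{Notation and the main results}\label{sec:main}

Let $A$ be an automaton with state set $Q$, alphabet $\Sigma$, and rank
$r$. Words act on the right. For $r\le k\le n$, let $\rt_k(A)$ be the least
length of a word of rank at most $k$. Thus $\rt_1(A)$ is the reset
threshold.

\begin{definition}
Let $a\in\Sigma$ have exactly one cycle $C$. Put
\[
  m=|C|,\qquad t=n-m,\qquad
  \ell=\min\{j:Q\cdot a^j=C\},\qquad \tau=t+\ell .
\]
We identify $C$ with $\Z_m$ so that $c\cdot a=c+1$. The letters other than
$a$ are called \emph{controls}.
\end{definition}

The sets $Q\cdot a^j$ decrease strictly until they reach $C$, so
$\ell\le t$. All subsequent counting takes place inside $C$.

\begin{definition}
A word $u$ is \emph{returning} if $C\cdot u\subseteq C$. For such a word
and $S\subseteq C$, put
\[
  S[u]=\{c\in C:c\cdot u\in S\}.
\]
The nonempty sets $\{c\}[u]$ are the \emph{fibers} of $u$, and the states
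of $C\setminus C\cdot u$ are its \emph{holes}. We say that $u$
\emph{extends} $S$ if $|S[u]|>|S|$. The set $S$ is \emph{balanced} if
$|S[u]|=|S|$ for every returning word $u$.
\end{definition}

Returning words form a monoid that contains $a$ and every word $wa^\ell$.
They satisfy $S[vu]=(S[u])[v]$, and every hole of $u$ is a hole of $vu$.
Since $Q\cdot a^\ell u=C\cdot u$, the least value of $|C\cdot u|$ over
returning words is $r$.

\begin{theorem}[Words of prescribed rank]\label{thm:pin}
Let $A$ be a one-cluster automaton with $n$ states and rank $r$. Then
$\rt_k(A)\le(n-k)^2$ for all $r\le k\le n$. If $r\le k<m$, then
\begin{equation}\label{eq:main}
  \rt_k(A)\le(m-k)(n-k)+(m-k+1)\ell .
\end{equation}
\end{theorem}

The case $k=r$ is the rank conjecture for one-cluster automata. For $k=1$,
inequality \eqref{eq:main} is Zhu's bound~\cite[Theorem~2.4]{Zhu}.

The \v{C}ern\'y automaton $\mathcal C_n$ has state set $\Z_n$ and two
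letters. One is $c\mapsto c+1$, and the other sends $0$ to $1$ and fixes
the remaining states.

\begin{theorem}[Extremal automata]\label{thm:extremal}
Let $A$ be a synchronizing one-cluster automaton with $n\ge5$ states. Then
$\rt_1(A)=(n-1)^2$ if and only if $A$ is isomorphic to $\mathcal C_n$ after
identity letters and repeated copies of letters are deleted.
\end{theorem}

\begin{example}[Running example]
Let $Q=C=\Z_6$, and let the only control $f$ send $0$ to $1$ and $3$ to
$4$, fixing the other states. Both letters commute with $c\mapsto c+3$, so
opposite states never merge. The word $fa^2f$ has image $\{1,4\}$. Hence
$r=2$.
\end{example}

\section{The positive Cayley--Hamilton relation}\label{sec:CH}

This section supplies the two moves from which all later words are built: a
first merger, and an extension of an unbalanced set.

Let $P_w$ be the transition matrix of $w$, acting on row vectors in $\R^Q$,
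and put $T=P_a$. Write $\one_S$ for the characteristic row of $S$, and
identify functions on $C$ with rows supported on $C$. On these rows $T$ is
the cyclic shift, and modulo them it is nilpotent. Hence
$\one_CT=\one_C$, the characteristic polynomial of $T$ is $X^t(X^m-1)$, and
$\dim\ker T^\ell=t$. Define
\[
  U_j=\Span\{\one_C(P_w-I):|w|\le j\},\qquad
  U=\bigcup_{j\ge0}U_j,\qquad V=UT^\ell .
\]
The identity $P_{wf}-I=(P_w-I)P_f+(P_f-I)$ gives
\begin{equation}\label{eq:chain}
  U_0=0,\qquad U_{j+1}=U_1+\sum_{f\in\Sigma}U_jP_f .
\end{equation}
Thus $U$ is invariant under every letter, and the spaces $U_j$ grow
strictly until they equal $U$. The same holds for their images in any
quotient of $U$ by an invariant subspace.

The space $V$ is spanned by the rows $\one_C(P_u-I)$ with $u$ returning,
because such a word acts on $C$ in the same way as $ua^{m\ell}$. It is a
translation-invariant space of functions on $C$ with sum zero. A set is
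balanced exactly when every member of $V$ has sum zero on it.

The first move is a form of Steinberg's initial step~\cite{Steinberg}; see
also \cite[Proposition~7.1]{Zhu}.

\begin{lemma}[First merger]\label{lem:merge}
If $r<m$, then some returning word of length at most $\tau+1$ is not
injective on $C$.
\end{lemma}

\begin{proof}
The word $wa^\ell$ is injective on $C$ if and only if
$\one_C(P_w-I)\in\ker T^\ell$. Since $r<m$, the space $U$ is not contained
in this $t$-dimensional kernel. By \eqref{eq:chain}, neither is $U_{t+1}$.
\end{proof}

The next proposition turns an annihilating polynomial with positive
coefficients into a bound on extending words. For
$y=1+X+\dots+X^{m-1}$ and synchronizing $A$, it recovers
\cite[Proposition~4.6]{Dubuc} and \cite[Theorem~2.3]{Zhu}. Equation
\eqref{eq:positive} below plays the role of Zhu's annular sum.

\begin{proposition}[Positive annihilators]\label{prop:CH}
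Let $S\subseteq C$ be unbalanced, and let $y(X)=\sum_{j=0}^{D-1}y_jX^j$
with $D\ge1$ and all $y_j>0$. Suppose that $Fy(T)$ has sum zero on $S[u]$
for every $F\in V$ and every returning word $u$. Then some word $wa^\ell$
with $|w|\le t+D$ extends $S$.
\end{proposition}

\begin{proof}
Put $s=T^\ell\one_S^{\mathsf T}$ and
\[
  g(w)=\one_C(P_w-I)s=|S[wa^\ell]|-|S|.
\]
Then $g(aw)=g(w)$, and $g$ vanishes on powers of $a$. Assume that
$g(w)\le0$ whenever $|w|\le t+D$.

\smallskip\noindent\emph{The perturbed identity.}
Let $U^0=\{v\in U:vP_ws=0\text{ for all }w\}$. Every letter acts on
$W=U/U^0$, and the hypothesis says that $T^\ell y(T)$ acts as zero. Put
\[
  M(\eta)=T+\eta\sum_{f\ne a}P_f ,
\]
and let $\chi(X,\eta)$ be its characteristic polynomial on $W$. The
polynomial $\chi(X,0)$ divides $X^t(X^m-1)$. Its nonzero roots are
therefore simple, and they are roots of $y$. Hence $\chi(X,0)$ divides
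$X^ty(X)$. In particular, $\dim W<t+D$. Write
\[
  \frac{X^ty(X)}{\chi(X,0)}\,\chi(X,\eta)=\sum_{j<t+D}q_j(\eta)X^j .
\]
The $q_j$ are polynomials, with $q_j(0)=0$ for $j<t$ and $q_j(0)=y_{j-t}$
otherwise. By the Cayley--Hamilton theorem,
$\sum_jq_j(\eta)M(\eta)^j$ is zero on $W$.

Let $\nu(w)$ be the number of controls in $w$. For a control $f$, apply the
last operator to $\one_C(P_f-I)$ and multiply by $s$. This gives
\begin{equation}\label{eq:perturbed}
  \sum_{|w|<t+D}q_{|w|}(\eta)\,\eta^{\nu(w)}\bigl(g(fw)-g(w)\bigr)=0 .
\end{equation}

\smallskip\noindent\emph{Induction on the number of controls.}
Let $p\ge0$, and suppose that $g$ vanishes on all words of length at most
$t+D$ with at most $p$ controls. In \eqref{eq:perturbed}, the terms with
$\nu(w)<p$ vanish, and $g(w)=0$ when $\nu(w)=p$. The coefficient of
$\eta^p$ is thus
\begin{equation}\label{eq:positive}
  \sum_{\substack{t\le|w|<t+D\\ \nu(w)=p}}y_{|w|-t}\,g(fw)=0 .
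\end{equation}
No summand is positive, so all are zero.

For shorter words, the hypothesis with $F=\one_C(P_{fw}-I)T^\ell$ and $u$
empty gives $\sum_jy_jg(fwa^j)=0$. Since $y_0\ne0$, downward induction on
$|w|$ shows that $g(fw)=0$ also when $|w|<t$ and $\nu(w)=p$. Leading copies
of $a$ do not affect $g$, so the assertion passes from $p$ to $p+1$.

We conclude that $U_{t+D}\,s=0$. As $\dim W<t+D$, equation \eqref{eq:chain}
gives $U=U_{t+D}+U^0$. Hence $Us=0$ and $S$ is balanced, a contradiction.
\end{proof}

The best degree available for all sets at once is governed by the signs of
the functions in $V$.

\begin{definition}
If $V\ne0$, the \emph{width} $\omega$ is the least integer for which some
nonzero $F\in V$ takes all its negative values on an arc
$\{c,c+1,\dots,c+\omega\}$.
\end{definition}

\begin{corollary}[Short extension]\label{cor:extend}
Every unbalanced subset of $C$ is extended by a returning word of length at
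most $m-\omega+\tau$, and hence of length at most $m+\tau$.
\end{corollary}

\begin{proof}
Put $D=m-\omega$. By the definition of $\omega$, no nonzero member of $V$
is nonnegative on $D$ consecutive states. Stiemke's
theorem~\cite{Stiemke} states that a subspace of $\R^D$ with no nonzero
nonnegative vector is orthogonal to a strictly positive vector. We obtain
$y_0,\dots,y_{D-1}>0$ with $\sum_jy_jF(-j)=0$ for all $F\in V$. Translation
invariance gives $Vy(T)=0$, and Proposition~\ref{prop:CH} applies.
\end{proof}

\paragraph{The running example: a shortened extension.}
Here $V$ consists of the functions of period three with sum zero. Thus
$\omega=3$, and we may take $y=1+X+X^2$. Accordingly,
$\{0,1\}[fa^2]=\{3,4,5\}$ is obtained with three letters rather than six.

\section{Blocks and their common periods}\label{sec:blocks}

We next identify the sets at which the growth of a fiber stops. A nonempty
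set $K\subseteq C$ is \emph{collapsible} if some returning word maps it to
one state. Let $b$ be the largest size of a collapsible set, and call the
collapsible sets of size $b$ \emph{blocks}. They correspond to the maximal
synchronizable sets of Friedman~\cite{Friedman}, which are used for
Eulerian automata in~\cite{Kari03,KRV}.

\begin{lemma}[Blocks]\label{lem:blocks}
A collapsible set is balanced if and only if it is a block. If $K$ is a
block and $u$ is returning, then $K[u]$ is a block. Moreover, $m=rb$, and
the fibers of any returning word $z$ with $|C\cdot z|=r$ are blocks.
\end{lemma}

\begin{proof}
A nonempty preimage of a collapsible set is collapsible. A block therefore
cannot be extended, so it is balanced by Corollary~\ref{cor:extend}, and
its preimages are blocks. Conversely, let $K$ be collapsible and balanced.
Collapse any block and rotate its image into $K$. The resulting word $u$
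gives $|K|=|K[u]|\ge b$.

The word $z$ has $r$ fibers of size at most $b$, so $m\le rb$. A block
meets each of the $m$ translates of $C\cdot z$ at most once, since
otherwise the rank could be lowered. Summing over the translates gives
$rb\le m$.
\end{proof}

In particular, translates of blocks are blocks. Let
\[
  H=\{h\in\Z_m:K+h=K\text{ for every block }K\}.
\]
Extension is much cheaper for sets that respect this subgroup.

\begin{lemma}[Extension of unions of cosets]\label{lem:cosets}
Let $S$ be a union of cosets of $H$. Then so is $S[u]$ for every returning
word $u$. If $S$ is unbalanced, it is extended by a returning word of
length at most $m/|H|+\tau$.
\end{lemma}

\begin{proof}
The family of blocks is translation invariant, so $c-c'\in H$ exactly when
$c$ and $c'$ belong to the same blocks. Preimages of blocks are blocks, so
this relation passes from $c,c'$ to $c\cdot u,c'\cdot u$. This proves the
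first assertion.

Put $D=m/|H|$. Any $D$ consecutive states meet each coset once, so
$\sum_{j<D}\one_{S[u]}(c+j)$ does not depend on $c$. Members of $V$ have
sum zero, and hence Proposition~\ref{prop:CH} applies with
$y=1+X+\dots+X^{D-1}$.
\end{proof}

\section{The gap bound}\label{sec:gaps}

The average distance between consecutive states of a block is $r$. The
following proposition shows that, when $H$ is trivial, a larger distance
forces a correspondingly large width.

\begin{proposition}[Gap bound]\label{prop:gap}
Assume $b\ge3$ and $H=0$. Then cyclically consecutive states of any block
are at distance at most $r+(b-2)\omega$, measured forward along the cycle.
\end{proposition}

\paragraph{The running example: overlapping blocks.}
Preimages of arcs are arcs, so the blocks are the six sets
$\{c,c+1,c+2\}$. They overlap, and $H=0$. Each has a gap of length $4$,
which exceeds $r=2$ but not $r+(b-2)\omega=5$.

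\medskip
In this section we regard subsets of $C$ as $m$-periodic subsets of $\Z$.
Choose $F\in V$ attaining the width. It has sum zero on every translate of
every block. Reflect and translate $F$, and choose integer representatives
for its negative and positive supports. We obtain nonempty finite sets
$N\subseteq\{0,\dots,\omega\}$ and $P\subseteq\Z$, disjoint modulo $m$, and
weights $\lambda_h>0$ with $\sum_N\lambda_h=\sum_P\lambda_h$, such that
\begin{equation}\label{eq:convolution}
  \sum_{h\in N}\lambda_h\one_K(z-h)=\sum_{h\in P}\lambda_h\one_K(z-h)
  \qquad(z\in\Z)
\end{equation}
for every block $K$. In particular, $K+h\subseteq K+[0,\omega]$ for
$h\in P$. For real open intervals, it follows that
\begin{equation}\label{eq:shrink}
  (\alpha,\beta)\cap K=\varnothing
  \quad\Longrightarrow\quad
  (\alpha+\omega,\beta)\cap(K+h)=\varnothing
  \qquad(h\in P).
\end{equation}

Thus the elements of $P$ are approximate periods. They yield exact periods
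as soon as \eqref{eq:convolution} can be cut into finite pieces.

\begin{lemma}[Cutting]\label{lem:cut}
Let $K$ be a block and $\kappa\ge1$. Let $(J_i)_{i\in\Z}$ be disjoint
bounded intervals covering $K$, with $J_{i+\kappa}=J_i+m$, and put
$K_i=K\cap J_i$. Suppose that there are integers $j_h$ such that
\[
  K_i+[0,\omega]\subseteq J_i,\qquad K_{i-j_h}+h\subseteq J_i
  \qquad(i\in\Z,\ h\in P).
\]
Then $\rho_h=j_hm/\kappa$ satisfies $h-\rho_h\in N$ and $K+\rho_h=K$ for
every $h\in P$.
\end{lemma}

\begin{proof}
Work in the integral domain $\mathbb C[X^{\pm1/\kappa}]$, and put
$f_i=\sum_{c\in K_i}X^{c-im/\kappa}$. Then $f_{i+\kappa}=f_i$. Restricting
\eqref{eq:convolution} to $z\in J_i$ gives
\[
  f_i\sum_{h\in N}\lambda_hX^h=\sum_{h\in P}\lambda_hX^{h-\rho_h}f_{i-j_h}.
\]
For $\zeta^\kappa=1$, the element
$\widehat f(\zeta)=\sum_{i=0}^{\kappa-1}\zeta^if_i$ therefore satisfies
\[
  \widehat f(\zeta)\Bigl(\sum_{h\in N}\lambda_hX^h
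  -\sum_{h\in P}\lambda_h\zeta^{j_h}X^{h-\rho_h}\Bigr)=0 .
\]
Since $\widehat f(1)\ne0$, the second factor vanishes for $\zeta=1$. The
weights are positive, so $h-\rho_h\in N$ for all $h\in P$.

If $\zeta^{j_h}\ne1$ for some $h$, the coefficients of the second factor
sum to $\sum_P\lambda_h(1-\zeta^{j_h})$, which has positive real part. Then
$\widehat f(\zeta)=0$. Fourier inversion gives $f_{i+j_h}=f_i$ for all $i$
and $h$, that is, $K_{i+j_h}=K_i+\rho_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
A \emph{gap} of a block is an open interval between two consecutive
elements. Suppose that a block $K$ has gaps of lengths
$G=g_1\ge\dots\ge g_b$ in one period, where $G>r+(b-2)\omega$. We shall
find a nonzero period common to all blocks.

\smallskip\noindent\emph{Selecting the long gaps.}
Let $\kappa$ be the least index such that $\kappa=b$ or
$g_{\kappa+1}<g_\kappa-\omega$. Call a gap \emph{long} if its length is at
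least $g_\kappa$. There are $\kappa$ long gaps per period, and every gap of
length at least $g_\kappa-\omega$ is long. Since $g_i\ge G-(i-1)\omega$ for
$i\le\kappa$, we have
\[
  \kappa G-\tbinom\kappa2\omega\le m=rb<b\bigl(G-(b-2)\omega\bigr).
\]
Hence $(b-\kappa)G>\bigl(b(b-2)-\binom\kappa2\bigr)\omega$. As $b\ge3$,
this excludes $\kappa=b$. For $\kappa<b$,
\[
  b(b-2)-\tbinom\kappa2-2(\kappa-1)(b-\kappa)
  =\tbinom{\kappa-1}2+(b-\kappa)^2-1\ge0,
\]
and therefore
\begin{equation}\label{eq:long}
  G>2(\kappa-1)\omega .
\end{equation}
It follows that $g_\kappa>\omega$; for $\kappa=1$ this is immediate from
the assumption on $G$.

\smallskip\noindent\emph{A period of $K$.}
List the long gaps in increasing order as $(\alpha_i,\beta_i)$, $i\in\Z$,
and fix $h\in P$. By \eqref{eq:shrink}, the nonempty interval
$(\alpha_i+\omega-h,\beta_i-h)$ lies in a gap, which is necessarily long.
Let $\varphi(i)$ be the index of that gap. The map $\varphi$ is
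nondecreasing, and $\varphi(i+\kappa)=\varphi(i)+\kappa$. If
$\varphi(i)=\varphi(i+1)$, then $\kappa\ge2$ and some gap has length at
least
\[
  g_\kappa+g_{\kappa-1}-\omega\ge2G-2(\kappa-1)\omega>G,
\]
by \eqref{eq:long}. This is impossible, so $\varphi(i)=i-j_h$ for an
integer $j_h$.

The intervals $J_i=[\beta_i,\alpha_{i+1}+\omega]$ now satisfy the
hypotheses of Lemma~\ref{lem:cut}. We obtain periods $\rho_h$ of $K$ with
$\theta_h=h-\rho_h\in N$. They are nonzero modulo $m$ because $P$ and $N$
are disjoint modulo $m$. Hence they generate a subgroup $\Gamma\le\Z_m$ of
order $\gamma\ge2$. Since $K$ is $\Gamma$-invariant, $G\le m/\gamma$. Thus
$(b-2)\omega<r(b-\gamma)/\gamma\le r(b-2)/\gamma$, that is,
\begin{equation}\label{eq:gamma}
  \gamma\omega<r .
\end{equation}

\smallskip\noindent\emph{Passing to the other blocks.}
Let $K'$ be any block. It has a gap of length at least $r$. Suppose that
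$(\alpha,\beta)$ misses $K'+E$, where $\varnothing\ne E\subsetneq\Gamma$.
Choose $h\in P$ with $E+\rho_h\not\subseteq E$. By \eqref{eq:shrink}, the
subinterval $(\alpha+\omega-\theta_h,\beta-\theta_h)$ also misses
$K'+E+\rho_h$. We can therefore enlarge $E$ at the cost of shortening the
interval by $\omega$. After at most $\gamma-1$ steps from $E=\{0\}$, we
have an interval $(\alpha,\beta)$ that misses $K'+\Gamma$. By
\eqref{eq:gamma}, its length exceeds $\omega$.

Choose $\xi\in(\alpha+\omega,\beta)$ and put
$J_i=(\xi+im/\gamma,\ \xi+(i+1)m/\gamma)$. No translate of
$[\xi-\omega,\xi]$ by a multiple of $m/\gamma$ meets $K'$. Hence
Lemma~\ref{lem:cut} applies to $K'$, with $\gamma$ in place of $\kappa$ and
$\rho_h\gamma/m$ in place of $j_h$. It gives $K'+\rho_h=K'$. Thus
$\Gamma\subseteq H$, contrary to $H=0$.
\end{proof}

\section{Length accounting and proof of Theorem~\ref{thm:pin}}
\label{sec:accounting}

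We reduce the image inside one block at a time by prepending returning
words. This never undoes an earlier reduction, because holes persist.
Assume $r<m$. Fix a word $x$ as in Lemma~\ref{lem:merge} and a state $d$
with $|\{d\}[x]|\ge2$. By Lemma~\ref{lem:blocks}, every nonempty proper
subset of a block is unbalanced and can be extended.

The first lemma says that existing holes reduce the number of extensions
needed.

\begin{lemma}[A block with holes]\label{lem:holes}
Let a block $K$ contain at least $e\ge1$ holes of a returning word $u$, and
let $\min(e,b-e)\le s\le b-e$. Then there is a returning word $v$ with
\[
  |(C\cdot vu)\cap K|\le s,\qquad |v|\le(b-e-s)(m+\tau).
\]
\end{lemma}

\begin{proof}
We may assume that $|(C\cdot u)\cap K|>s$. Then $s<b-e$, so $s\ge e$. Let
$E$ consist of $s$ states of $K$ with the largest fibers. If all these
fibers have at least two elements, then $|E[u]|\ge2s\ge s+e$. Otherwise,
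all remaining fibers over $K$ are singletons, and there are at most $b-e-s$
of them. Since $|K[u]|=b$, we again have $|E[u]|\ge s+e$. At most $b-e-s$
applications of Corollary~\ref{cor:extend} give $E[vu]=K[vu]$.
\end{proof}

The second lemma pays for the first merger in a block that may have no
hole. Put $\pi_j=r$ if $H=0$, and $\pi_j=2j+1$ otherwise. In both cases,
\begin{equation}\label{eq:prices}
  \pi_j+\pi_{j+1}+\dots+\pi_{r-1}\le r^2-j^2
  \qquad(0\le j\le r).
\end{equation}

\begin{lemma}[A new block]\label{lem:new}
Assume $b\ge3$. Let $u$ be returning, and let $\calP'$ consist of $r-j\ge1$
members of a partition of $C$ into blocks. Then there are $K\in\calP'$ and
a returning word $v$ with
\[
  |(C\cdot vu)\cap K|=1,\qquad |v|\le\pi_j+(b-2)m+(b-1)\tau .
\]
\end{lemma}

\begin{proof}
It suffices to obtain a fiber of size $b$ over a state of some
$K\in\calP'$. Put $R=\bigcup_{K\in\calP'}K[u]$ and $b'=b/|H|$. If
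$d+q\in R$, then $xa^qu$ has a fiber of size at least two over such a
state, and at most $b-2$ extensions complete it.

Suppose that $H=0$. The set $R$ contains a block, so
Proposition~\ref{prop:gap} allows $q+1\le r+(b-2)\omega$. By
Corollary~\ref{cor:extend}, the total length is at most
\[
  r+(b-2)\omega+\tau+(b-2)(m-\omega+\tau)=r+(b-2)m+(b-1)\tau .
\]

Suppose that $H\ne0$ and $b'\le2$. The complement of $R$ is a union of at
most $2j$ cosets and is not all of $C$. Consecutive states run through the
cosets cyclically, so we may take $q\le2j$. This gives the stated bound.

Finally, suppose that $H\ne0$ and $b'\ge3$. Take $K\in\calP'$ and
$c\in(C\cdot u)\cap K$. At most $b'-1$ applications of
Lemma~\ref{lem:cosets} enlarge $(c+H)[u]$ to size $b$. Some state of $c+H$
then has a fiber of size at least $b'$, and at most $b-b'$ ordinary
extensions complete it. Since $(b'-1)/2\le b'-2$, the length is at most
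\[
  (b'-1)(m/2+\tau)+(b-b')(m+\tau)\le(b-2)m+(b-1)\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
If $k\ge m$, the word $a^{n-k}$ has rank at most $k$. Let $r\le k<m$. We
construct a returning word $w$ with
\begin{equation}\label{eq:goal}
  |C\cdot w|\le k,\qquad |w|\le(m-k)^2+(m-k)\tau .
\end{equation}
Then $a^\ell w$ proves \eqref{eq:main}, and the theorem follows from
\begin{equation}\label{eq:slack}
  (n-k)^2-(m-k)(n-k)-(m-k+1)\ell=(m-k+1)(t-\ell)+t(t-1).
\end{equation}

\smallskip\noindent\emph{The first holes.}
For $0\le h\le m/2$, we construct a product $u_h=x_1\cdots x_h$ of
returning words such that $u_h$ has at least $h$ holes and
$|u_h|\le h^2+h\tau$. Let $h+1\le m/2$. If $u_h$ has more than $h$ holes,
let $x_{h+1}$ be empty. Otherwise, take distinct states $c,c'\in C$ merged
by $x$. Each hole equals $c-q$ or $c'-q$ for at most two values
$q\in\{0,\dots,2h\}$. For some such $q$, both $c$ and $c'$ therefore lie in
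$C\cdot u_ha^q$. Put $x_{h+1}=a^qx$, of length at most $2h+1+\tau$.

If $k\ge m/2$, then $u_{m-k}$ satisfies \eqref{eq:goal}. From now on
$k<m/2$, and consequently $b\ge3$.

\smallskip\noindent\emph{Choosing the starting word.}
Consider a returning word $u$, a partition $\calP$ of $C$ into blocks, and
an integer $h\ge0$. Call $(u,\calP,h)$ \emph{admissible} if
$|u|\le h^2+h\tau$, the word $u$ has at least $h$ holes, and exactly $k-h$
members of $\calP$ contain no hole of $u$.

Admissible triples exist. Take a returning word $z$ with $|C\cdot z|=r$.
For $0\le h\le k$, let $\calP_h$ be the partition into fibers of
$x_{h+1}\cdots x_kz$, and let $i_h$ count its members without a hole of
$u_h$. A block $K$ has no hole of $u_h$ exactly when $u_h$ is injective on
$K[u_h]$. The partition $\{K[u_h]:K\in\calP_h\}$ does not depend on $h$, so
$i_h$ is nonincreasing. Thus $h+i_h$ starts at $r\le k$, ends at a value at
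least $k$, and rises by at most one per step. It takes the value $k$.

Choose an admissible triple with $h$ maximal. Put $i=k-h$, so that $j=r-i$
members of $\calP$ contain holes. We claim that
\begin{equation}\label{eq:room}
  j\le h,\qquad 2h\le jb .
\end{equation}
The first inequality restates $r\le k$. If $i=0$, the second restates
$2k\le m$. Suppose that $i>0$ and $jb<2h$. The preimages of the blocks
without holes cover all but $jb$ states, so one of them contains $d+q$ for
some $0\le q\le2h$. The word $xa^qu$ has a hole in that block. If $i'<i$
blocks are still without holes, it has at least $h'=h+i-i'$ holes. Its
length is at most $(h+1)^2+(h+1)\tau$. Hence $(xa^qu,\calP,h')$ is
admissible, contradicting maximality.

\smallskip\noindent\emph{Reducing all blocks.}
Let $K_1,\dots,K_j$ be the members of $\calP$ that contain holes. Since
$j\le h$, we can write $h=e_1+\dots+e_j$, where $e_p\ge1$ and $K_p$
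contains at least $e_p$ holes. By \eqref{eq:room},
\[
  \sum_p\min(e_p,b-e_p)\le h\le\sum_p(b-e_p).
\]
Choose integers $s_p$ with $\min(e_p,b-e_p)\le s_p\le b-e_p$ and sum $h$.
Apply Lemma~\ref{lem:holes} to $K_1,\dots,K_j$ in turn. This prepends at
most $(jb-2h)(m+\tau)$ letters and leaves at most $h$ image states in these
blocks.

Now apply Lemma~\ref{lem:new} $i$ times, with $\calP'$ the set of blocks
not yet treated. Each of them is left with one image state, so the final
word $w$ has $|C\cdot w|\le h+i=k$. By \eqref{eq:prices},
\begin{align*}
  |w|&\le h^2+h\tau+(jb-2h)(m+\tau)+r^2-j^2
        +i\bigl((b-2)m+(b-1)\tau\bigr)\\
     &=h^2+r^2-j^2+(m-2k)m+(m-k)\tau .
\end{align*}
Finally, $r^2-j^2=i(r+j)\le i(k+h)=k^2-h^2$. This gives \eqref{eq:goal}.
\end{proof}

\section{The case of equality}\label{sec:extremal}

This section proves Theorem~\ref{thm:extremal}. Since
$\rt_1(\mathcal C_n)=(n-1)^2$ by~\cite{Cerny}, only necessity is at issue.
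Assume that $n\ge5$ and $\rt_1(A)=(n-1)^2$. Then $m\ge2$, and
\eqref{eq:slack} forces $t=\ell\in\{0,1\}$. Put
\[
  L_s=2t+1+(s-2)(m+2t),\qquad\text{so that}\qquad t+L_m=(n-1)^2 .
\]
A returning word with a fiber of size at least $s\ge2$ has length at least
$L_s$. Otherwise, at most $m-s$ extensions and the prefix $a^t$ would give
a shorter reset word.

Call $S$ \emph{tight} if $|S|\ge2$ and $S$ is a fiber of a returning word
of length $L_{|S|}$. By Lemma~\ref{lem:merge} and
Corollary~\ref{cor:extend}, tight sets of all sizes $2,\dots,m$ exist. If
$u$ extends a tight set $S$, then
\begin{equation}\label{eq:tight}
  |u|\ge m+2t,
\end{equation}
and $S[u]$ is tight when equality holds.

For $q\in Q$, let $\bar q\in C$ be determined by
$\bar q\cdot a^t=q\cdot a^t$. For any word $w$, define $\sigma_w:C\to C$ by
$\sigma_w(c)=\overline{c\cdot w}$. A \emph{dipole} is a word $x$ of length
$t+1$ such that $\sigma_x$ omits exactly one value $e$, and hence takes one
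value $d$ twice. Put $\delta=d-e$ and
\[
  A_s=\{d+t-1+i\delta:0\le i<s\}.
\]
For $h\ge0$,
\begin{equation}\label{eq:dipole}
  |S[xa^{t+h}]|-|S|=\one_S(d+t+h)-\one_S(e+t+h).
\end{equation}
If $S$ is tight, this is nonpositive for $h\le m-2$. Thus $c\in S$ implies
$c-\delta\in S$ unless $c=d+t-1$. A tight set is therefore a union of
cosets of $\Delta=\langle\delta\rangle$ and at most one set $A_s$ with
$s<|\Delta|$. In particular, a tight pair has difference $\pm\delta$, so
$\Delta$ is the same for all dipoles.

The following lemma is common to the two values of $t$.

\begin{lemma}[Rigidity of dipoles]\label{lem:rigid}
Suppose that a dipole exists. Suppose also that, for every letter $f$, each
coset of $\Delta$ has $|\Delta|$ preimages under $\sigma_f$, and that
$\overline{q\cdot f}\equiv\sigma_f(\bar q)\pmod\Delta$ for all $q\in Q$.
Then $\Delta=C$. For every dipole $x$, the tight sets are
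$A_2,\dots,A_m$, and
\[
  \sigma_x(d+t-1)=d,\qquad
  \sigma_x(c)=c+1-t-\delta\quad(c\ne d+t-1).
\]
\end{lemma}

\begin{proof}
Suppose that $\Delta$ has index $\gamma\ge2$. Say that $f$ \emph{splits} a
coset if $\sigma_f$ does not map it into a single coset. If no letter split
a coset, all letters would permute the classes of $\bar q$ modulo $\Delta$,
and $A$ would not synchronize. So some letter $f$ splits a coset. It splits
at least two, because an unsplit coset is the full preimage of a coset.

Each split coset contains at least two states $c$ with
$\sigma_f(c)\not\equiv\sigma_f(c+\delta)$. Write them as $e+h$ with
$0\le h<m$. The smaller value of $h$ is at most $m-\gamma-1$. Using two
split cosets, we find $h\le m-\gamma-2$ with
$\sigma_f(e+h)\not\equiv\sigma_f(d+h)$.

A tight set $S$ of size $|\Delta|$ is a coset. Choose $j$ with
$t\le j<t+\gamma$ and $\sigma_f(d+h)+j\in S$. Modulo $\Delta$, the
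returning word $xa^hfa^j$ sends $c$ to $\sigma_f(\sigma_x(c)+h)+j$. It
therefore maps $|S|+1$ states of $C$ into $S$. Its length is at most
$m+2t-1$, contrary to \eqref{eq:tight}.

Hence $\Delta=C$, and the tight sets are the $A_s$. For $1\le s<m$, we have
\[
  \sigma_x^{-1}\{d,d+\delta,\dots,d+(s-1)\delta\}=A_{s+1}.
\]
Indeed, the left side has $s+1$ elements and is tight: it is a fiber of
$xa^t$ when $s=1$, and equals $A_s[xa^{t+m-1}]$ otherwise. Comparing
successive values of $s$ gives the formula for $\sigma_x$.
\end{proof}

\subsection{Circular automata}

Let $t=0$, and take a tight set $C\setminus\{z\}$. If a letter $f$ omits
$e$, then $fa^h$ extends this set when $e+h=z$. By \eqref{eq:tight},
$e=z+1$. Thus all letters that are not permutations omit one and the same
state, which we label $0$. They are dipoles, and their repeated values lie
in $\Delta$. Lemma~\ref{lem:rigid} therefore applies.

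Let $f$ be such a letter, and take $1\le\delta<n$. Then
$(\delta-1)\cdot f=\delta$, and $c\cdot f=c+1-\delta$ for every other $c$.
Suppose that $\delta\ge2$, and choose $1\le c<\delta$ with $c+\delta\ne n$.
Starting from $A_2=\{\delta-1,2\delta-1\}$, the successive preimages under
$a^{\delta-1-c}$, $f$, $a^{c-1}$, and $f$ are
\[
  \{c,c+\delta\},\qquad \{c+\delta-1,c+2\delta-1\},\qquad
  \{\delta,2\delta\},\qquad A_3 .
\]
This extends $A_2$ with $\delta<n$ letters, a contradiction. Hence
$\delta=1$, and $a,f$ form $\mathcal C_n$.

Don, Zantema, and de Bondt~\cite{DZB} proved that, for $n\ge5$, adding to
$\mathcal C_n$ a letter that acts neither as the identity nor as an
existing letter lowers the reset threshold. This finishes the circular
case.

\subsection{One state outside the cycle}

It remains to exclude $t=1$. Write $Q=C\cup\{p\}$ with $\bar p=0$, and note
that $m\ge4$. Since $L_2=3$, the map $\sigma_f$ is a permutation for every
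letter $f$. Call $f$ \emph{lifting} if $p\in C\cdot f$, and call $g$
\emph{separating} if $\overline{p\cdot g}\ne\sigma_g(0)$.

The map $\sigma_{fg}$ fails to be injective exactly when $f$ is lifting and
$g$ is separating. In that case $x=fg$ is a dipole with $e=\sigma_g(0)$ and
$d=\overline{p\cdot g}$. Such a pair exists by the proof of
Lemma~\ref{lem:merge}. Every separating letter then occurs in a dipole, so
Lemma~\ref{lem:rigid} applies. Fix any such pair $f,g$.

\smallskip\noindent\emph{The action of $x$.}
Some returning word $u$ of length at most $(m-2)(m+2)$ maps $C$ into $A_2$.
If $x$ merged $A_2$, then $aux$ would be a reset word of length less than
$m^2=(n-1)^2$. Since $\sigma_x$ is constant on $A_2$, it follows that
$A_2\cdot x=\{0,p\}$. Thus $d=0$, $A_2=\{0,\delta\}$, and
$0\cdot g=-\delta$.

The set $A_{m-1}=C\setminus\{-\delta\}$ is a fiber of a returning word $v$
of length $L_{m-1}$. If $p\cdot x\ne-\delta$, then $xa^mv$ is a reset word
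of length $m^2-1$. Hence $p\cdot x=-\delta$. Now $x$, $f$, and $g$ are
permutations of $Q$, and $p\cdot f=0$.

If $g$ were lifting, we could take $f=g$. Then $p\cdot g=0$, and
$\{0,\delta\}\cdot g^2=\{0,p\}$ would force
$(-\delta)\cdot g=p=\delta\cdot g$. This is impossible because $\delta$
generates $\Z_m$. So no letter is both lifting and separating.
Consequently $g$ fixes $p$, the letter $f$ exchanges $0$ and $p$, and
\[
  0\cdot x=p,\qquad c\cdot x=c-\delta\quad(c\in C\setminus\{0\}).
\]

\smallskip\noindent\emph{A fiber of size three appears too early.}
Take $1\le\delta<m$. The returning word $xa^\delta g$ has the hole
$-\delta$, so it extends $A_{m-1}$. By \eqref{eq:tight}, $\delta=m-1$.
Therefore $e=1$, and by \eqref{eq:dipole} the word $xa^h$, $h\ge1$, extends
every set that contains $h$ but not $h+1$.

Let $z\in\{1,\dots,m-1\}$ satisfy $z\cdot g=0$. If $z\ne1$, then $xga$
merges $S=\{0,z-1\}$; put $h=z-1$. If $z=1$, then $gxa$ merges the pair
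$S=A_2[g]$, which contains $1$; put $h=2$ if $2\in S$ and $h=1$ otherwise.
In both cases $h\le m-2$ and $xa^h$ extends $S$. We obtain a fiber of size
at least three with at most $m+4<L_3$ letters. This contradiction completes
the proof of Theorem~\ref{thm:extremal}.\qed

\begin{remark}
The restriction $n\ge5$ is needed. On $\{0,1,2,p\}$, with $p\cdot a=1$,
the controls $f=(0\;p)(1\;2)$ and $g=(0\;1)$ give reset threshold $9$. All
four-state automata with this threshold are classified in~\cite{DZB}.
\end{remark}

\section{Lower-bound constructions in every rank}\label{sec:sharp}

For $k=1$, the bound $(n-k)^2$ is attained by $\mathcal C_n$. We show that
its order cannot be improved as $k$ grows, even for strongly connected
automata of rank exactly $k$.

\begin{definition}
Let $k,t\ge1$, and let $m\ge2k$ be a multiple of $k$. The automaton
$\mathcal E_{k,m,t}$ has state set $\Z_m\cup\{p_1,\dots,p_t\}$. The letter
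$a$ adds one on $\Z_m$ and sends every $p_i$ to $1$. The letter $f$ acts by
\[
  0\mapsto p_1\mapsto\dots\mapsto p_t\mapsto k
\]
and fixes the nonzero states of $\Z_m$.
\end{definition}

This automaton is strongly connected and one-cluster, with $\ell=1$.

\begin{proposition}[Lower bound]\label{prop:lower}
The automaton $\mathcal E_{k,m,t}$ has rank $k$, and
$\rt_k(\mathcal E_{k,m,t})\ge(m-k)(t+2)-1$.
\end{proposition}

\begin{proof}
Label each cycle state by its residue modulo $k$, and each $p_i$ by $0$.
Both letters permute the labels, so the rank is at least $k$. On $C$, the
word $a^{m-c}f^{t+1}a^c$ sends $c$ to $c+k$ and fixes the other states.
Applying $a$ and then these words for $c=0,\dots,m-k-1$ gives rank $k$.

Factor any word into pieces $f^ia$ and a final piece $f^i$. The pieces
$f^ia$ are returning. A piece is injective on $C$ if $i\le t$, and merges
just one pair otherwise. A word of rank $k$ therefore has at least $m-k$
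pieces with $i>t$.
\end{proof}

For fixed $k$ and $m$, this differs from the upper bound \eqref{eq:main} by
a constant independent of $t$. Balancing $m-k$ against $t$ gives the
uniform statement.

\begin{corollary}[Order of growth]
For $n\ge3k$, the largest value of $\rt_k$ over strongly connected binary
one-cluster automata with $n$ states and rank $k$ lies between
$\frac29(n-k)^2$ and $(n-k)^2$.
\end{corollary}

\begin{proof}
Since $n-k\ge2k$, some multiple of $k$ lies between $(n-k)/3$ and
$2(n-k)/3$. Take it as $m-k$, and put $t=n-m$. Then
$(m-k)t\ge\frac29(n-k)^2$. Apply Proposition~\ref{prop:lower} and
Theorem~\ref{thm:pin}.
\end{proof}

\end{document}
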